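\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
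\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sS}{\mathscr S}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\ov}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\her}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generalized Franchetta conjecture in Picard number 20]
{O'Grady's generalized Franchetta conjecture in every genus for K3 surfaces of Picard number 20}
\author{Claude}
\date{Autonomous unpublished manuscript}

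\begin{abstract}
We prove that, in every genus, a codimension two cycle on the universal polarized K3 surface restricts to a multiple of the Beauville--Voisin class on each fiber of Picard number $20$. Hence the conclusion of O'Grady's generalized Franchetta conjecture holds on a dense subset of every moduli space of polarized K3 surfaces, including those of general type. The main step is to show that these fibers are constant cycle subvarieties of the compactified universal family. We produce rational equivalences from flops, assemble them into a Hermitian modular form, and show that this form is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this article are complex. Chow groups have rational coefficients, except in Conjecture \ref{conj} and Theorem \ref{main}. By Beauville--Voisin \cite{BV}, the points lying on rational curves of a projective K3 surface $S$ all have the same class $o_S\in\CH^2(S)$. Products of divisors are multiples of $o_S$, and $c_2(S)=24o_S$.

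Fix $g\ge3$. Let $\cF_g'$ be the moduli space of primitively polarized K3 surfaces of genus $g$ without nontrivial automorphisms, let $\pi:\cS_g'\to\cF_g'$ be the universal family, and write $S_x$ for the fiber over $x$. O'Grady \cite[Section 5]{OG} proposed the following analogue of Franchetta's conjecture for curves.

\begin{conjecture}[Generalized Franchetta Conjecture]\label{conj}
For all $z\in\CH^2(\cS_g')$ and all closed points $x\in\cF_g'$, one has $z|_{S_x}\in\ZZ\cdot o_{S_x}$.
\end{conjecture}

The conjecture is known in finitely many genera. Pavic--Shen--Yin \cite{PSY} treated $g\le10$ and $g=12,13,16,18,20$, Fu--Laterveer \cite{FL} treated $g=14$, and Lu \cite{Lu25} treated $g=11$. Lu \cite{Lu26} then proved it whenever $\cS_g'$ is rationally connected. This gives $g=22$, and the cases $g=21$ and $g=15$ followed \cite{Men,Qui}. Such methods cannot reach large $g$, since $\cF_g'$ is of general type for $g>62$ \cite{GHS}. For arbitrary $g$, Beauville \cite{Bea} found one hypersurface in the moduli space along which the conclusion holds.

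Our main result holds in every genus.

\begin{theorem}\label{main}
Let $g\ge3$, and let $x\in\cF_g'$ be a point such that $S_x$ has Picard number $20$. Then $z|_{S_x}\in\ZZ\cdot o_{S_x}$ for all $z\in\CH^2(\cS_g')$.
\end{theorem}

These points are dense in $\cF_g'$ for the classical topology \cite[Chapter 17]{Huy}. To our knowledge, the conclusion of Conjecture \ref{conj} was not known on a Zariski dense set for any $g>62$. We do not prove the conjecture itself. The locus where a cycle restricts to zero is only a countable union of closed subsets, so the very general fiber remains open. The group $\CH^2(S_x)$ in Theorem \ref{main} is infinite dimensional by Mumford's theorem, and $z$ need not be defined over a number field.

We deduce Theorem \ref{main} from the following result, which takes the place of rational connectedness.

\begin{theorem}\label{constant}
Let $g\ge3$, and let $\ov{\cS}_g$ be a smooth projective compactification of $\cS_g'$. If $S_x$ has Picard number $20$, then all points of $S_x$ have the same class in $\CH_0(\ov{\cS}_g)$.
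\end{theorem}

The proof has two ingredients. The periods of the fibers in question are defined over imaginary quadratic fields. We fix one such field $E$, and encode the maps $\CH_0(S_x)\to\CH_0(\ov{\cS}_g)$ by functions $f$ on the set of $E$-rational period vectors.

The first ingredient is geometric. Along each Shimura curve of type $\mathrm U(1,1)$, the values of $f$ are the coefficients of cusp forms of weight $3$ (Theorem \ref{modular}). The required rational equivalences come from auxiliary families of elliptic K3 surfaces. An automorphism of the generic fiber extends to a composition of flops, and these flops change a product of divisors by an explicit sum of curves.

The second ingredient is automorphic: a function with this property must vanish (Theorem \ref{vanishing}). Its values are the coefficients of a cusp form on $\mathrm U(5,5)$. Locally this form is a theta lift, but the local Hermitian spaces do not come from a global one. This excludes all but one kind of Arthur parameter, and the action of the orthogonal group excludes that one.

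Several ideas are borrowed. On a modular curve our cycles are generalized Heegner cycles \cite{BDP}, and Theorem \ref{modular} is in the style of the Gross--Kohnen--Zagier theorem. We pass from relations to modularity by the duality argument of Borcherds \cite{Bor}. Individual relations among CM cycles go back to Mellit \cite{Mel}. The passage to $\mathrm U(5,5)$ follows Zhang \cite{Zha} and Liu \cite{Liu}, and the notion of incoherent local data is Kudla's \cite{Kud97}. Qiu--Zhang \cite{QZ} used local sign obstructions to prove the vanishing of other cycles. The last step uses Howe's notion of rank \cite{How} and a density argument as in Burger--Sarnak \cite{BuS}. The deepest results that we quote are Raum's convergence theorem \cite{Rau}, M\"uller's basis theorem \cite{Mul}, the cohomological theorem of Bergeron--Li \cite{BL}, and Mok's classification \cite{Mok}. The last two rest on Arthur's endoscopic theory, and we use them as published.

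Section \ref{sec:weight3} constructs the functions $f$ and proves their modularity. Section \ref{sec:vanishing} proves the vanishing theorem. Section \ref{sec:proof} deduces Theorems \ref{constant} and \ref{main}.

\section{Connection with modular forms of weight 3}\label{sec:weight3}

In this section we attach functions to zero-cycles on fibers of Picard number $20$. The outcome is Theorem \ref{modular}, which says that they are admissible in the sense of Definition \ref{admissible}.

Let $\Lambda$ be the K3 lattice and $h\in\Lambda$ a primitive vector of square $2g-2$. The space $V:=h^\perp\otimes\QQ$ has signature $(2,19)$. Let $\cD\subset\PP(V_\CC)$ be one component of the period domain. Fix an imaginary quadratic field $E\subset\CC$, and put
$$\her xy:=-(x,\bar y)\quad(x,y\in V_E),\qquad \Omega:=\{w\in V_E\setminus0\mid[w]\in\cD\}.$$

An \emph{$n$-ball} is an $E$-subspace $W\subset V_E$ meeting $\Omega$, on which $(\ ,\ )$ vanishes and $\her{\ }{\ }$ is nondegenerate of signature $(n,1)$. All negative vectors of $W$ then lie in $\Omega$. The map $v\mapsto v+\bar v$ embeds $W$ in $V$, and $(v+\bar v)^2=-2\her vv$. This gives a homomorphism $\SU(W)\to\Spin(V)$. Fix a determinant form on $W$. For $\bv=(v_1,\dots,v_n)\in W^n$, define $\bv^\natural\in W$ by
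$$\her y{\bv^\natural}=\det(v_1,\dots,v_n,y)\qquad(y\in W).$$
The map $\bv\mapsto\bv^\natural$ is $\SU(W)$-equivariant and conjugate linear in each $v_i$. If the $v_i$ span a positive definite space of dimension $n$, then $\bv^\natural$ spans its orthogonal complement, so $\bv^\natural\in\Omega$.

For a Hermitian space $L$ over $E$, let $\sS(L)$ be the space of Schwartz functions on $L\otimes\Af$. Let $\omega$ be the Weil representation of $\SL_2(\Af)$ on it, for the quadratic form $\her vv$. A linear map $A$ from $\sS(L)$ to modular forms of weight $k$ is \emph{equivariant} under $\gamma\in\SL_2(\QQ)$ if $A(\omega(\gamma)\vp)|_k\gamma=A(\vp)$ for all $\vp$. We normalize $\omega$ so that, for $L$ positive definite, the theta series $\sum\vp(v)q^{\her vv}$ is equivariant of weight $\dim_EL$.

\begin{definition}\label{admissible}
A function $f:\Omega\to\CC$ is \emph{admissible} if it has the following properties.
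\begin{enumerate}
\item $f(\alpha w)=\alpha f(w)$ for all $\alpha\in E^\times$.
\item $f$ is invariant under a congruence subgroup of $\Spin(V)(\QQ)$.
\item For every $1$-ball $L$, the series
$$A_L(\vp):=\vol(K)\sum_{v\in\Gamma\backslash L,\ \her vv>0}\vp(v)f(v^\natural)\,q^{\her vv}\qquad(\vp\in\sS(L))$$
are cusp forms of weight $3$, and $A_L$ is equivariant under $\SL_2(\ZZ)$.
\end{enumerate}
Here $K\subset\SU(L)(\Af)$ is a compact open subgroup fixing $\vp$, such that $\Gamma:=K\cap\SU(L)(\QQ)$ fixes $f$. By strong approximation, $A_L(\vp)$ does not depend on $K$.
\end{definition}

We first construct relations among curves in auxiliary families. Fix a $1$-ball $L$ and a positive rational number $a$. Give $L$ the rational quadratic form $v^2:=-2\her vv/a$, which has signature $(2,2)$. Choose an even lattice $M\subset L$ with no vector of square $-2$. Let $\BB$ be the disc of negative lines in $L\otimes_E\CC$. Each $y\in\BB$ defines a Hodge structure of K3 type on $M$. A nonzero $v\in L$ is a Hodge class at $y$ if and only if $v^2<0$ and $y=[v^\natural]$. Let $\Gamma\subset\SU(L)(\QQ)$ be a torsion-free congruence subgroup that preserves $M$ and acts trivially on $M^\vee/M$, and put $Y:=\Gamma\backslash\BB$.

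Let $N_0$ be a negative definite even lattice of rank $16$, with an anti-isometry $j:M^\vee/M\to N_0^\vee/N_0$. Put $N:=\ZZ e\oplus\ZZ e'\oplus N_0$, where $e,e'$ is the standard basis of a hyperbolic plane. Gluing along $j$ gives a copy $\Lambda'\supset N\oplus M$ of the K3 lattice, on which $\Gamma$ acts fixing $N$. We write $r=r_N+r_M$ for $r\in\Lambda'$.

Call a root $r$ \emph{relevant} if $r_M=0$ or $r_M^2<0$. These are the roots that are Hodge classes somewhere on $\BB$. They satisfy $0\ne r_N\in N^\vee$ and $r_N^2\ge-2$. Hence the walls $r_N^\perp$ are locally finite in a fixed positive cone of $N_\RR$, and each wall comes from finitely many $\Gamma$-orbits of roots.

Let $\ka$ be a point of this cone on no wall. By the Torelli theorem and the surjectivity of the period map \cite[Chapters 6--8]{Huy}, there is a smooth projective family of K3 surfaces $\cX^\ka\to Y$, marked by $\Lambda'$ over $\BB$, with the given periods, and with $\ka$ in the ample cone of each fiber. It depends only on the chamber of $\ka$. Let $i_y$ be the inclusion of the fiber over $y\in Y$, and define
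$$C^\ka:=\CH^2(\cX^\ka)\big/\big\langle i_{y*}\lambda\mid y\in Y,\ \lambda\in N\big\rangle.$$
We use two kinds of classes in $C^\ka$.
\begin{itemize}
\item For $v\in L$ with $v^2<0$, let $Z(v):=i_{y*}v$, where $y$ is the image of $[v^\natural]$. Put $Z(0):=0$.
\item Each $\lambda\in N_\QQ$ lifts to $\Pic(\cX^\ka)_\QQ$, uniquely modulo $\Pic(Y)_\QQ$. So $\xi=\sum\lambda_k\lambda_k'\in\Sym^2N_\QQ$ defines an intersection product $\xi^\ka\in C^\ka$. We write $\xi(r):=\sum(\lambda_k,r)(\lambda_k',r)$.
\end{itemize}
Let $s$ be an isometry of $\Lambda'$ that is the identity on $M$ and preserves the cone. Changing the marking by $s$ gives an isomorphism $s_*:C^\ka\to C^{s\ka}$ with
\begin{equation}\label{remark}
s_*Z(v)=Z(v),\qquad s_*(\xi^\ka)=(s\xi)^{s\ka}.
\end{equation}

\begin{lemma}\label{wall}
For any $\ka,\ka'$, there is a linear map $\Phi:C^\ka\to C^{\ka'}$ such that $\Phi Z(v)=Z(v)$ for all $v$, and
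$$\Phi(\xi^\ka)=\xi^{\ka'}+\sum_r\xi(r)Z(r_M)$$
for all $\xi$. The sum is over the $\Gamma$-orbits of relevant roots with $(r,\ka)>0>(r,\ka')$.
\end{lemma}

\begin{proof}
By joining the two chambers with a general segment, we may assume that they are adjacent along a wall $\Pi$. The roots in the sum are then those orthogonal to $\Pi$ and positive on $\ka$.

Suppose first that none of these roots lies in $N$. The two families then agree outside finitely many fibers. For such a fiber $X_y$, join $\ka$ to $\ka'$ by a slightly perturbed segment in $\NS(X_y)_\RR$. It crosses each hyperplane $r^\perp$ separating them once, and one at a time. At the first crossing, $r$ is the class of a smooth rational curve $C\subset X_y$. The pairing of $r$ with the period is a nonzero linear form on $L\otimes_E\CC$, so it has a simple zero at $y$. Hence $C$ does not deform to first order, and its normal bundle in the threefold is $\cO(-1)^{\oplus2}$.

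Flopping $C$ gives a smooth proper family of algebraic spaces, with the same fibers and with the marking of $X_y$ changed by the reflection in $r$ \cite{BR}. The flopped curve $C'$ has class $-r$. We repeat this at each crossing and for each $y$. At the end $\ka'$ is ample on all fibers, so we have reached $\cX^{\ka'}$.

For a single flop, let $p,p'$ be the two contractions of the common blow-up, and let $\cE\cong\PP^1\times\PP^1$ be the exceptional divisor. For $\lambda\in N$ we have $p^*\lambda=p'^*\lambda-(\lambda,r)\cE$. Since $p'_*\cE=0$ and $p'_*(\cE^2)=-[C']$,
$$p'_*p^*(\lambda\cdot\lambda')=\lambda\cdot\lambda'+(\lambda,r)(\lambda',r)\,i_{y*}r.$$
Moreover $p'_*p^*i_{y*}c=i_{y*}c$ for all $c\in\NS(X_y)_\QQ$. Indeed, if $(c,r)=0$ then $c$ has a representative disjoint from $C$, and for $c=r$ the excess intersection formula gives $p'_*p^*[C]=-[C']$. So we can take $\Phi$ to be the composition of the maps $p'_*p^*$.

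Suppose now that $\Pi=\delta^\perp$ for a root $\delta\in N$ with $(\delta,\ka)>0$. The reflection $s$ in $\delta$ exchanges the two chambers, and we take $\Phi:=s_*$. The involution $r\mapsto-s(r)$ permutes the roots in the sum. It fixes $r_N$ and negates $r_M$, so the sum is zero. By \eqref{remark}, it remains to show that $(s\xi-\xi)^\ka=0$. We have $s\xi-\xi=\delta\lambda$ for some $\lambda\in N_\QQ\cap\delta^\perp$.

The classes in the common facet of the two chambers are nef and big on every fiber, and they span $\Pi$. So on each fiber $\delta$ is the class of a unique effective divisor, and its components are orthogonal to $\Pi$. These divisors form a surface flat over $Y$, with general fiber $\PP^1$. On a resolution of this surface, $\lambda$ has degree zero on every component of every fiber, so it is a pullback from $Y$. Hence $\delta\cdot\lambda$ is a combination of classes $i_{y*}\delta$, which vanish in $C^\ka$.
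\end{proof}

\begin{proposition}\label{relation}
Let $H$ be a homogeneous harmonic cubic polynomial on $N_0\otimes\QQ$. For every $\ka$, we have in $C^\ka$
$$\sum_{\substack{v\in\Gamma\backslash M^\vee\\ v^2<0}}\ \sum_{\substack{u\in j(v)\\ u^2+v^2=-2}}H(u)\,Z(v)=0.$$
\end{proposition}

\begin{proof}
Take $0\ne u_0\in N_0$. Take $\xi=\sum\lambda_k\lambda_k'$ with $\lambda_k,\lambda_k'\in N_0\otimes\QQ$ orthogonal to $u_0$, and with $\sum(\lambda_k,\lambda_k')=0$. The cubics $(u,u_0)\xi(u)$ are harmonic, and their span is stable under the rational orthogonal group. Harmonic cubics form an absolutely irreducible representation of this group, so it suffices to treat $H=(u,u_0)\xi(u)$. By Lemma \ref{wall}, it also suffices to treat one $\ka$.

Consider the Eichler transvection
$$s(x):=x+(x,e)u_0-(x,u_0)e-\tfrac12u_0^2\,(x,e)e.$$
It is the identity on $M$ and fixes $\xi$. Let $\Phi:C^\ka\to C^{s\ka}$ be as in Lemma \ref{wall}. By \cite{BV}, the product of divisors defining $\xi^\ka$ vanishes on every fiber. So it is supported on finitely many fibers \cite{BS}, and $\xi^\ka$ is a combination of classes $Z(v)$. The map $s_*^{-1}\Phi$ fixes these classes, hence it fixes $\xi^\ka$. Therefore
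\begin{equation}\label{loop}
\sum_{(r,\ka)>0>(r,s\ka)}\xi(r)Z(r_M)=0.
\end{equation}

Choose $\ka=ce+e'+\ka_0$, with $\ka_0\in N_0\otimes\RR$ very general and $c$ large. Then $s\ka=c'e+e'+\ka_0+u_0$, and $c'$ is also large. Write a relevant root as $r=me+ne'+u+v$, with $m,n\in\ZZ$, $u\in N_0^\vee$ and $v\in M^\vee$. We have $2mn+u^2\ge-2$. If $n>0$, completing the square gives
$$(r,\ka)=nc+m+(u,\ka_0)\ge n\big(c-1+\tfrac12\ka_0^2\big)>0,$$
and likewise $(r,s\ka)>0$. If $n<0$, both numbers are negative. So only roots with $n=0$ occur in \eqref{loop}. For these,
$$u^2+v^2=-2,\qquad(r,\ka)=m+(u,\ka_0),\qquad(r,s\ka)=(r,\ka)+(u,u_0).$$
A given pair $u,v$ thus occurs for exactly $\max(0,-(u,u_0))$ values of $m$. By the symmetry $(u,v)\mapsto(-u,-v)$, the left side of \eqref{loop} is $-\frac12$ times the sum in the proposition.
\end{proof}

To turn these relations among curves into relations among zero-cycles, we need some algebraic correspondences. Let $T(S)$ denote the rational transcendental lattice of a K3 surface $S$. The next lemma is a special case of the main theorem of \cite{OAI}, but earlier results suffice.

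\begin{lemma}\label{hodge}
Let $S_1,\dots,S_k$ be projective K3 surfaces. Assume that each $T(S_i)$ has dimension $2$, or has dimension $4$ and square discriminant. Then all Hodge classes in $T(S_1)\otimes\dots\otimes T(S_k)$ are algebraic.
\end{lemma}

\begin{proof}
Let $T=T(S_i)$, and let $U$ be the rational hyperbolic plane. Since $T\oplus T(-1)$ is hyperbolic, $T$ embeds in $U^{\oplus4}$ orthogonally to a positive vector. So it embeds in $U^{\oplus3}\oplus\langle-m\rangle$ for some $m>0$. For such K3 surfaces, Floccari \cite{Flo} proved that the Kuga--Satake embedding $\epsilon:T\to H^2(A\times A,\QQ)$ is algebraic.

Compose $\epsilon$ with a power of an ample class, and then with the transpose of $\epsilon$. By the Hodge--Riemann relations this gives an algebraic automorphism of $T$, whose inverse is a polynomial in it. So $\epsilon$ has an algebraic left inverse.

The even Clifford algebra of $T$ is a quadratic field or a product of two quaternion algebras. Hence $A$ is isogenous to a product of abelian varieties of dimension at most $2$. The Hodge conjecture holds for all such products \cite{RM}.
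\end{proof}

We return to genus $g$. Let $\Gamma_\Lambda\subset\mathrm O(\Lambda)$ be the group of isometries that fix $h$, preserve $\cD$, and are trivial modulo $3$. Each $x\in\cD$ gives a quasi-polarized K3 surface $S_x$ with $T(S_x)\subset V$. Contracting the curves orthogonal to $h$ gives a projective family over $\Gamma_\Lambda\backslash\cD$. Let $\cU$ be the locus where this family is smooth, and let $\ov{\cU}$ be a smooth projective compactification of $\cU$. The rational maps $S_x\dashrightarrow\ov{\cU}$ induce
$$\iota_x:A_0(S_x)\to\CH_0(\ov{\cU}),$$
where $A_0$ denotes zero-cycles of degree zero.

Let $t_2(S)$ be the transcendental motive of $S$, whose Chow group is $A_0(S)$ \cite{KMP}. In Picard number $20$ it is finite dimensional \cite{Ped}, so its homologically trivial endomorphisms form a nilpotent ideal \cite{Kim,AK}. Fix $w_0\in\Omega$, put $S_0:=S_{[w_0]}$, and let $\cN\subset\End(t_2(S_0))$ be this ideal.

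For $w\in\Omega$, there is a unique isomorphism of rational Hodge structures $T(S_0)\to T(S_{[w]})$ sending $w_0$ to $w$. By Lemma \ref{hodge} and nilpotence, it lifts to an isomorphism $\mu_w:t_2(S_0)\to t_2(S_{[w]})$. The lift is unique modulo $\mu_w\cN$. Define
\begin{equation}\label{filtration}
I_k:=\sum_{w\in\Omega}\iota_{[w]}\mu_w\big(\cN^kA_0(S_0)\big)\subset\CH_0(\ov{\cU}).
\end{equation}
Then $I_0$ is the sum of the images of the maps $\iota_{[w]}$, and $I_k=0$ for $k\gg0$.

Fix $k\ge0$, a class $t\in\cN^kA_0(S_0)$, and a linear form $\ell:I_k/I_{k+1}\to\QQ$. The number $\ell(\iota_{[w]}\mu_{\alpha w}t)$ does not depend on the lift, and it extends to a $\QQ$-linear function of $\alpha\in E$. So there is a unique $f:\Omega\to E$ with
\begin{equation}\label{deff}
\tr_{E/\QQ}(\alpha f(w))=\ell(\iota_{[w]}\mu_{\alpha w}t)\qquad(\alpha\in E^\times).
\end{equation}
This function is homogeneous of degree one and $\Gamma_\Lambda$-invariant. From now on we take $\Gamma$ small enough to map into $\Gamma_\Lambda$.

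\begin{proposition}\label{transfer}
If $\sum c_vZ(v)=0$ in $C^\ka$ with $c_v\in\QQ$, then $\sum c_vf(v^\natural)=0$.
\end{proposition}

\begin{proof}
Pull back the family of contracted surfaces along $Y\to\Gamma_\Lambda\backslash\cD$. Choose a simultaneous resolution $\cY\to Y$, which is a smooth proper algebraic space over $Y$ \cite{Art}. The very general fibers of $\cX^\ka$ and $\cY$ both have transcendental lattice $L$, with proportional forms of square discriminant.

Fix $\alpha\in E^\times$. Define a rational, $\Gamma$-equivariant map $\eta:L\otimes_\QQ T(S_0)\to V$ by
$$\eta(v\otimes w_0)=\alpha v^\natural,\qquad\eta(v\otimes\bar w_0)=\ov{\alpha v^\natural}.$$
At $y\in\BB$, the space $L\otimes_\QQ\CC$ is the sum of the lines $y$, $y^\perp$, $\ov{y^\perp}$ and $\bar y$. They have types $(2,0)$, $(1,1)$, $(1,1)$ and $(0,2)$. The map $\eta(-\otimes w_0)$ kills the first two lines, sends $\ov{y^\perp}$ to $y$, and sends $\bar y$ to $y^\perp$. So $\eta$ is a morphism of Hodge structures of bidegree $(-1,-1)$ at every $y$.

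By Lemma \ref{hodge}, $\eta$ is algebraic at a very general $y$. Spread out a representing cycle over a finite extension of $\CC(Y)$, and take its normalized trace and its closure. This gives
$$\Psi\in\CH^3(\cX^\ka\times_Y\cY\times S_0)$$
inducing $\eta$ on every fiber. Choose dual bases $\lambda_i,\lambda_i^\vee$ of $N_\QQ$, and precompose $\Psi$ with the relative correspondence $\mathrm{id}-\sum\lambda_i\times\lambda_i^\vee$. Now $\Psi$ kills $N$ on every fiber. Evaluating on $t$, we get a linear map $C^\ka\to\CH_0(\cY)$. It sends $Z(v)$ to the class $\mu_{\alpha v^\natural}t$ on the fiber $S_{[v^\natural]}$, for a suitable choice of lift. Therefore
$$\zeta:=\sum c_v\,\mu_{\alpha v^\natural}t=0\in\CH_0(\cY).$$

We extend this relation across the cusps. Choose a smooth projective model $\ov{\cY}\to\ov Y$ that maps to $\ov{\cU}$ and dominates $\cY$ over $Y$. Represent each term of $\zeta$ by general points of its fiber, and view $\zeta$ on $\ov{\cY}$. By birational invariance and localization, $\zeta$ is equivalent to a cycle supported over the cusps.

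The monodromy at a cusp has infinite order. After a finite base change there is thus a Kulikov model of type II or III \cite{Kul,PP}, and its central fiber is rationally chain connected. This property is preserved by blow-ups along smooth centers and by taking images. So it holds for the fibers of $\ov{\cY}$ over the cusps.

Hence $\zeta=\sum n_cp_c$, with one point $p_c$ over each cusp $c$. Each term of $\zeta$ has degree zero, so pushing forward gives $\sum n_cc=0$ in $\CH_0(\ov Y)$. Pull this relation back to the normalization of a multisection, and push it into $\ov{\cY}$. We obtain $\zeta=0$ in $\CH_0(\ov{\cY})$. Mapping to $\ov{\cU}$ and applying $\ell$ gives $\tr_{E/\QQ}(\alpha\sum c_vf(v^\natural))=0$. This holds for all $\alpha$, so the proposition follows.
\end{proof}

Propositions \ref{relation} and \ref{transfer} control only the beginning of each series $A_L(\vp)$. The next lemma lets us compare different values of $a$.

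\begin{lemma}\label{valence}
Let $F$ be a modular form of weight $3$ for a congruence subgroup. If $F|_3\gamma=O(q)$ for all $\gamma\in\Gamma_0(2)$, then $F=0$.
\end{lemma}

\begin{proof}
Suppose that $F$ has $m$ translates under $\Gamma_0(2)$. Their product has weight $3m$ for $\Gamma_0(2)$, and vanishes to order at least $m$ at $\infty$. If it were nonzero, the valence formula would bound this order by $3\cdot3m/12<m$.
\end{proof}

\begin{theorem}\label{modular}
The function $f$ defined by \eqref{deff} is admissible.
\end{theorem}

\begin{proof}
We must check condition (3) for a $1$-ball $L$. Choose $a$, $M$ and $\Gamma$ as above. Let $\rho_D$ be the Weil representation of $D:=M^\vee/M$, with its standard basis $\mathfrak e_\nu$, and put
$$\mathbf A:=\sum_{v\in\Gamma\backslash M^\vee,\ v^2<0}f(v^\natural)\,q^{-v^2/2}\,\mathfrak e_v^*,\qquad\theta:=\sum_{\nu\in D}\ \sum_{u\in j(\nu)}H(u)\,q^{-u^2/2}\,\mathfrak e_\nu.$$
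The contraction $\mathbf A\cdot\theta$ lies in $q\,\CC[[q]]$. By Propositions \ref{relation} and \ref{transfer}, its coefficient of $q$ is zero. Hence $\mathbf A\cdot\theta/\Delta$ has no constant term, where $\Delta$ is the discriminant form of weight $12$.

M\"uller's theorem \cite{Mul} concerns a genus of positive definite even lattices of even rank $m>6$, all of whose $p$-adic completions split a hyperbolic plane. It states that every cusp form of weight $k\ge m/2$ for the Weil representation is a combination of theta series. Here the lattice runs through the genus, the harmonic polynomial has degree $k-m/2$, and all identifications of discriminant forms are allowed. Our $D$ has signature $0$ modulo $8$ and at most $4$ generators, so the theorem applies with $m=16$. As $N_0$, $j$ and $H$ vary, the series $\theta$ therefore span $S_{11}(\rho_D)$.

Let $\cP$ be the finite dimensional space of sums $\sum_{-1<n\le0}c(n,\nu)q^n\mathfrak e_\nu$ with $n\equiv\nu^2/2$ modulo $1$ and $c(n,-\nu)=-c(n,\nu)$. We pair it with power series by taking the constant term of the contraction. Suppose that an element of $\cP$ annihilates $M_3(\rho_D^*)$. By \cite[Theorem 3.1]{Bor}, it is the nonpositive part of a weakly holomorphic form $F$ of weight $-1$ for $\rho_D$. Then $F\Delta\in S_{11}(\rho_D)$, so this element also annihilates $\mathbf A$. By linear algebra, $\mathbf A$ agrees with an element of $M_3(\rho_D^*)$ up to $O(q)$. That element has no constant term, so it is a cusp form.

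Now replace $q$ by $q^a$, and put
$$\Sigma_a:=\Big\{\begin{pmatrix}x&y/a\\az&t\end{pmatrix}\ \Big|\ \begin{pmatrix}x&y\\z&t\end{pmatrix}\in\SL_2(\ZZ)\Big\}.$$
View functions on $M^\vee/M$ as elements of $\sS(L)$. On this subspace we have found a $\Sigma_a$-equivariant linear map $A^{(a)}$ to cusp forms of weight $3$, such that
$$A^{(a)}(\vp)=A_L(\vp)+O(q^a).$$
By Lemma \ref{valence}, in the variable $q^a$, such a map is unique. As $M$ shrinks, these subspaces exhaust $\sS(L)$, so $A^{(a)}$ is defined on all of $\sS(L)$.

The difference $A^{(a)}-A^{(2a)}$ is $O(q^a)$ and is equivariant under $\Sigma_a\cap\Sigma_{2a}$. In the variable $q^a$ this group is $\Gamma_0(2)$, so the difference is zero by Lemma \ref{valence}. Thus $A^{(1)}=A^{(2)}=A^{(4)}=\cdots$, and so $A_L=A^{(1)}$.
\end{proof}

\section{Hermitian modular forms and the vanishing of admissible functions}\label{sec:vanishing}

This section uses only Definition \ref{admissible} and the notation preceding it. Its purpose is to prove the following theorem.

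\begin{theorem}\label{vanishing}
Every admissible function is zero.
\end{theorem}

Let $\cM$ be the vector space of admissible functions. The group $\Spin(V)(\QQ)$ preserves $\Omega$ and permutes the $1$-balls, so it acts on $\cM$ by $(\gamma f)(w)=f(\gamma^{-1}w)$. By strong approximation, this extends to a smooth action of $\Spin(V)(\Af)$.

\textbf{Convention.} We fix $w\in\Omega$ for the whole section, and prove that $f(w)=0$ for all $f\in\cM$.

The orthogonal complement of $w$ and $\bar w$ in $V$ is negative definite of dimension $19$. By the Hasse--Minkowski theorem, it contains a subspace $J_0$ isometric to $E^5$ with the form $-2\sum x_i\bar x_i$. One eigenspace $J\subset J_0\otimes E$ of this $E$-structure is isotropic for $(\ ,\ )$ and positive definite for $\her{\ }{\ }$. So $W:=J\oplus Ew$ is a $5$-ball.

Let $G:=\mathrm U(5,5)$ be the quasi-split unitary group for $E/\QQ$, with Siegel parabolic $P=\{n(b)m(a)\}$. All Hermitian spaces below have even dimension, and we use trivial splitting characters for their Weil representations. The Weil representation $\omega$ of $G(\Af)$ on $\sS(W^5)$ satisfies
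$$\omega(m(a))\vp(\bx)=|\det a|_E^3\,\vp(\bx a),\qquad\omega(n(b))\vp(\bx)=\psi(\tr bQ(\bx))\,\vp(\bx).$$
Here $Q(\bx)$ is the Gram matrix and $\psi$ is the standard additive character. For $f\in\cM$, $\vp\in\sS(W^5)$ and a positive definite Hermitian matrix $T$, put
$$c(T,\vp):=\vol(K)\sum_{\bv\in\Gamma\backslash W^5,\ Q(\bv)=T}\vp(\bv)f(\bv^\natural),$$
where $K\subset\SU(W)(\Af)$ is a small compact open subgroup and $\Gamma:=K\cap\SU(W)(\QQ)$.

At the real place we use the Weil representation $\omega_\infty$ of the \emph{positive definite} space $\CC^6$. For $\bx\in(\CC^6)^5$, let $d(\bx)$ be the complex conjugate of a fixed $5\times5$ minor, and put $\vp_\infty(\bx):=d(\bx)e^{-2\pi\tr Q(\bx)}$. This is a lowest weight vector, on which the maximal compact subgroup acts by a character. It generates an irreducible summand of $\omega_\infty$ \cite{KV}. By the Iwasawa decomposition, there are functions $\cW_T$ on $G(\RR)$ such that $\omega_\infty(g)\vp_\infty(\bx)=d(\bx)\cW_{Q(\bx)}(g)$. Define the formal series
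$$F(\vp)(g):=\sum_{T>0}c(T,\omega(g_f)\vp)\,\cW_T(g_\infty).$$

\begin{proposition}\label{hermitian}
The series $F(\vp)$ converges to a holomorphic cusp form on $G$.
\end{proposition}

\begin{proof}
Under $\bx\mapsto\bx a$ with $a\in\GL_5(E)$, both $f(\bx^\natural)$ and $d(\bx)$ are multiplied by $\ov{\det a}$. So $F(\vp)$ is formally invariant under $P(\QQ)$. In classical terms it is the series $\sum c(T,\vp)e^{2\pi i\tr T\tau}$, with scalar weight $6+1=7$. Let $\vp$ run through a finite dimensional $G(\ZZ)$-stable subspace. We get a vector valued series whose type has finite image, and whose coefficients have the symmetry under $\GL_5(\cO_E)$ required of a modular form.

Consider the Fourier--Jacobi coefficient indexed by the upper left $4\times4$ block $T'$ of $T$. It is zero unless $T'>0$. In that case it is a finite sum over the $\Gamma$-orbits of tuples $(v_1,\dots,v_4)$ with Gram matrix $T'$. Fix one tuple, let $L'$ be its span, and let $L$ be the orthogonal complement of $L'$ in $W$. Then $L$ is a $1$-ball, and the stabilizer of the tuple in $\SU(W)$ is $\SU(L)$. If $v_5=v'+v$ with $v'\in L'$ and $v\in L$, then $\bv^\natural=v^\natural$ for the induced determinant form on $L$.

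Write $\vp(v_1,\dots,v_4,\cdot)$ as a finite sum of products $\vp'\otimes\vp''\in\sS(L')\otimes\sS(L)$. Up to a volume factor, the tuple contributes the sum of the products of $A_L(\vp'')$ with the Jacobi theta series of $(L',\vp')$. The first factor has weight $3$ by admissibility, and the second has weight $4$. The group $\SL_2$ attached to the fifth variable acts by the tensor product of the two Weil representations. The rest of the Jacobi group lies in $P$. So the coefficient is a Hermitian Jacobi form of weight $7$ and of the required type.

We have thus obtained a symmetric formal Fourier--Jacobi series of genus $5$ and cogenus $4$. By Raum's theorem \cite{Rau}, which extends \cite{Xia}, every such series is the expansion of a Hermitian modular form. Since $P(\QQ)$ and the above copy of $\SL_2(\ZZ)$ generate $G(\QQ)$, the function $F(\vp)$ is automorphic. It is cuspidal because only positive definite $T$ occur in it and in its $G(\Af)$-translates.
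\end{proof}

The forms $F(\vp)$ generate a direct sum of irreducible cuspidal representations $\sigma$. The map $F$ is $G(\Af)$-equivariant, so $\sigma_p$ is a quotient of the Weil representation of $W\otimes\QQ_p$ for every prime $p$. On the other hand, $\sigma_\infty$ is the irreducible module with the lowest weight of $\vp_\infty$, so it is a quotient of the Weil representation of the definite space $\CC^6$.

We recall the four results that we need about $\sigma$. For a finite place of $E$, we write $q$ for the order of the residue field.
\begin{enumerate}
\item[(A)] By \cite[Theorem 2.5.2]{Mok}, $\sigma$ has a parameter $\boxplus_i\tau_i[d_i]$. Here $\tau_i$ is a unitary cuspidal representation of $\GL_{m_i}$ over $E$, and $\sum m_id_i=10$. At almost all places, the Satake eigenvalues of the base change of $\sigma$ are the numbers $q^kx$, where $x$ is an eigenvalue of $\tau_i$ and $k=\frac{1-d_i}2,\frac{3-d_i}2,\dots,\frac{d_i-1}2$. At a split prime $p$, $\sigma_p$ is the representation of $\GL_{10}(\QQ_p)$ attached to the localized parameter.
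\item[(B)] For almost all $p$, the base change of an unramified irreducible quotient of the Weil representation of $W\otimes\QQ_p$ has $q^{\pm1/2}$ and $q^{\pm3/2}$ among its Satake eigenvalues. This follows from the behavior of cuspidal supports under the theta correspondence \cite{Kud86,MVW,Min}.
\item[(C)] Suppose that the partial standard $L$-function of $\sigma$ has a pole at $s=(d+1)/2$, with $d>0$ even. Then $\sigma$ has a nonzero global theta lift to a Hermitian space of even dimension at most $10-d$ \cite{JW,Wu}.
\item[(D)] At each place, an irreducible quotient of the Weil representation of a Hermitian space remains so when a hyperbolic plane is added. By the conservation relations \cite{SZ}, an irreducible representation of $G$ occurs in this way for at most one Hermitian space of dimension $6$.
\end{enumerate}

Fix a prime $p$ that splits in $E$. Call a representation of $\GL_5(\QQ_p)$ \emph{small} if it is unitarily induced from a unitary character of a parabolic subgroup of type $(4,1)$ or $(1,4)$.

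\begin{proposition}\label{arthur}
We have $\sigma_p\cong\Ind(\chi\circ\det_d\otimes\rho)$, induced from $\GL_d\times\GL_{10-d}$, where either $d=6$, or $d=5$ and $\rho$ is small.
\end{proposition}

\begin{proof}
The eigenvalues of each $\tau_i$ satisfy $q^{-1/2}<|x|<q^{1/2}$ \cite{JS}. So the eigenvalue $q^{3/2}$ in (B) can arise in (A) only with $k=3/2$ and $x=1$. Let $\tau$ be the isobaric sum of those $\tau_i$ for which $d_i$ is even and at least $4$. It has degree at most $2$, and it has the eigenvalue $1$ at almost all places. By strong multiplicity one \cite{JS}, $\tau$ is the trivial character, or the sum of the trivial character and its own central character. So we may assume that $\tau_1$ is trivial and that $d_1\ge4$ is even.

Suppose that $d_1\ge d_i$ for all $i$. The partial $L$-function of $\sigma$ is the product of the factors $L^S(s-k,\tau_i)$. At $s=(d_1+1)/2$ all their arguments are at least $1$, so none of them vanishes \cite{JS}. One of them is the partial zeta function of $E$ at $1$. Hence there is a pole.

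By (C) and (D), there is a global Hermitian space $W'$ of dimension $6$ such that every local component of $\sigma$ is a quotient of the Weil representation of the corresponding completion of $W'$. By (D) again, $W'$ is isomorphic to $W$ at all finite places and is positive definite. As $W$ has signature $(5,1)$, the rational number $\det W'/\det W$ is negative, and it is a norm from $E$ at every finite place. This contradicts Hilbert reciprocity.

So we may assume that $d_2>d_1$. Since $\sum m_id_i=10$, the parameter is $1[4]\boxplus\chi[6]$ or $1[4]\boxplus\chi[5]\boxplus\chi'[1]$, with unitary characters $\chi,\chi'$. The last sentence of (A) completes the proof.
\end{proof}

Since $p$ splits, $J_0\otimes\QQ_p$ is the sum of an isotropic subspace with basis $e_1,\dots,e_5$ and its dual, with dual basis $e_1^*,\dots,e_5^*$. The group $\SU(J)(\QQ_p)$ is $\SL_5(\QQ_p)$, acting in the standard way.

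\begin{proposition}\label{coefficient}
For every $f\in\cM$, the function $u\mapsto(uf)(w)$ on $\SL_5(\QQ_p)$ has the form $u\mapsto\lambda(ux)$. Here $x$ is a vector in a finite direct sum of small representations, and $\lambda$ is a linear form on this sum.
\end{proposition}

\begin{proof}
Choose a basis $\bv$ of $J$ with $\bv^\natural=w$, and put $T:=Q(\bv)$. By Witt's theorem, $g\mapsto g^{-1}\bv$ identifies $\SU(W)$ with the closed subvariety $\{Q=T\}$ of $W^5$. By strong approximation,
$$c(T,\vp)=\int_{\SU(W)(\Af)}\vp(g^{-1}\bv)\,(gf)(w)\,dg.$$
Choose $\vp$ so that $g\mapsto\vp(g^{-1}\bv)$ is the normalized characteristic function of a compact open subgroup fixing $f$. For $u\in\SU(J)(\QQ_p)$, write $u\bv=\bv a_u$. A change of variables gives
$$c(T,\omega(m(a_u))\vp)=(uf)(w).$$

The Fourier coefficient $c(T,\cdot)$ is a linear form on the image of $F$. It factors through the twisted Jacquet module for the character $n(b)\mapsto\psi(\tr bT)$ at $p$. It remains to compute this module for each $\sigma_p$.

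By Proposition \ref{arthur}, $\sigma_p$ is a space of sections over the Grassmannian of $d$-dimensional subspaces $B\subset\QQ_p^{10}$, and $\GL(B)$ acts on the fiber at $B$ by a character. The unipotent radical of $P$ is $\Hom(\QQ_p^{10}/B_0,B_0)$ for a subspace $B_0$ of dimension $5$. The homomorphisms with image in $B\cap B_0$ fix $B$, act unipotently on $B$, and act trivially on $\QQ_p^{10}/B$. So they act trivially on the fiber. If $B\cap B_0\ne0$, our character is nontrivial on them, because $T$ is invertible. By \cite{BZ}, only the subspaces complementary to $B_0$ contribute.

For $d=6$ there are none. For $d=5$ they form one free orbit, and the twisted Jacquet module is a single fiber. The stabilizer of the character is a copy of $\GL_5(\QQ_p)$, which projects isomorphically to each factor of the Levi subgroup. Up to an algebraic automorphism of $\SL_5$, the action of $\SL_5(\QQ_p)$ on the fiber is therefore $\rho$. Such automorphisms preserve smallness.
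\end{proof}

Let $R\subset\SL_5(\QQ_p)$ be the abelian unipotent group $1+\Hom(\langle e_3,e_4\rangle,\langle e_1,e_2\rangle)$. Its characters are given by $2\times2$ matrices, so each has a rank. Let $\mathcal B$ be the space of Schwartz functions on $R$ whose Fourier transform is supported on characters of rank $2$.

We use two standard facts about a smooth representation of a $p$-adic vector group \cite{BZ}. A Schwartz function acts by zero if and only if the twisted Jacquet modules vanish at all characters in the support of its Fourier transform. The group acts trivially if and only if they vanish at all nontrivial characters.

\begin{lemma}\label{rank}
Let $f\in\cM$.
\begin{enumerate}
\item We have $(\beta f)(w)=0$ for all $\beta\in\mathcal B$.
\item If $(uf)(w)=f(w)$ for all $u\in\SL_5(\QQ_p)$, then $f(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A small representation consists of the sections of a line bundle on $\PP^4(\QQ_p)$ or on its dual. The two cases are symmetric, so consider the first. Given a point of $\PP^4(\QQ_p)$, choose a line in $\langle e_3,e_4\rangle$ containing its projection. The elements $1+b\in R$ such that $b$ kills this line fix the point and act trivially on the fiber. A character of rank $2$ is nontrivial on them. So the twisted Jacquet modules of rank $2$ vanish, and $\mathcal B$ acts by zero. Proposition \ref{coefficient} now gives (1).

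A small representation is irreducible and infinite dimensional. Its restriction to $\SL_5(\QQ_p)$ is therefore semisimple, with no trivial constituent. A nonzero constant function in Proposition \ref{coefficient} would give a trivial quotient of the module generated by $x$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Put $H:=\Spin(J_0)$. The group $H(\QQ)$ fixes $w$. Consider the $H(\Af)$-stable subspace
$$\cM_0:=\{f\in\cM\mid(hf)(w)=0\text{ for all }h\in H(\Af)\}.$$
Let $f\in\cM$, $\beta\in\mathcal B$ and $h\in H(\Af)$. By weak approximation at $p$, we can write $h=\gamma h'k$. Here $\gamma\in H(\QQ)$, the element $h'$ is trivial at $p$, and $k\in H(\QQ_p)$ fixes $\beta f$. Since $h'$ commutes with $\beta$, Lemma \ref{rank}(1) applied to $h'f$ gives
$$(h\beta f)(w)=(\beta h'f)(w)=0.$$
So $\mathcal B$ acts by zero on $\cM/\cM_0$. That is, no character of $R$ of rank $2$ has a nonzero twisted Jacquet module on $\cM/\cM_0$.

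Put $I_1:=\langle e_1,e_2\rangle$ and $I_2:=\langle e_3^*,e_4^*\rangle$. The subspace $I:=I_1\oplus I_2$ of $J_0\otimes\QQ_p$ is isotropic. So $H(\QQ_p)$ contains the abelian unipotent group $R':=\exp(\bigwedge^2I)$, which is normalized by $\SL(I)$. The subgroup $R\subset R'$ corresponds to $I_1\otimes I_2$. A character of $R'$ is an alternating form on $I$, and its restriction to $R$ is the induced pairing of $I_1$ with $I_2$.

Every nonzero alternating form on $I$ pairs some two complementary planes perfectly. If the form is nondegenerate, take two complementary Lagrangian planes. Otherwise take two complementary planes that are both transverse to the radical. So every nontrivial character of $R'$ has an $\SL(I)$-conjugate whose restriction to $R$ has rank $2$, and its twisted Jacquet module on $\cM/\cM_0$ must vanish.

Therefore $R'$ acts trivially on $\cM/\cM_0$. So does $\SL_5(\QQ_p)$, which is generated by the conjugates of $R$. This means that $(uf)(w)=f(w)$ for all $f\in\cM$ and $u\in\SL_5(\QQ_p)$. By Lemma \ref{rank}(2), $f(w)=0$.
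\end{proof}

\section{Proof of the generalized Franchetta conjecture in Picard number 20}\label{sec:proof}

We now combine the two previous sections. Let $x\in\cF_g'$ be a point such that $S:=S_x$ has Picard number $20$.

\begin{proof}[Proof of Theorem \ref{constant}]
The period of $S$ is an isotropic line of the positive definite plane $T(S)$. So it is defined over an imaginary quadratic field $E$, and $S=S_{[w]}$ for some $w\in\Omega$. By Theorems \ref{modular} and \ref{vanishing}, the function \eqref{deff} is zero for all $k$, $t$ and $\ell$. Hence the filtration \eqref{filtration} satisfies $I_k=I_{k+1}$ for all $k$. Since $I_k=0$ for large $k$, we get $I_0=0$, and so $\iota_{[w]}=0$.

The natural rational map $\ov{\cU}\dashrightarrow\ov{\cS}_g$ induces a map on $\CH_0$. It is defined along the fiber $S$, and restricts there to the inclusion $S\subset\ov{\cS}_g$. So $A_0(S)\to\CH_0(\ov{\cS}_g)$ is zero.
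\end{proof}

To pass from zero-cycles to codimension two cycles, we use the following consequence of the work of Bergeron--Li. The argument is the one in \cite[Section 2]{Lu26}. Choose $\ov{\cS}_g$ so that the complement of $\cS_g'$ is a divisor.

\begin{lemma}\label{extension}
For every $z\in\CH^2(\cS_g')$, there exist $c\in\QQ$ and $\bar z\in\CH^2(\ov{\cS}_g)$ with the following properties.
\begin{enumerate}
\item The rational cohomology class and the rational Abel--Jacobi invariant of $\bar z$ are zero.
\item $\bar z$ and $z-c\,c_2(T_\pi)$ have the same restriction to every fiber of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2.1]{BL}, there exist $c\in\QQ$ and an open set $O\subset\cF_g'$, whose complement is a divisor, such that $z-c\,c_2(T_\pi)$ has class zero in $H^4(\pi^{-1}(O),\QQ)$. By \cite[Lemma 3.1]{Lu26}, we also have $\mathrm{Gr}^W_3H^3(\pi^{-1}(O),\QQ)=0$.

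Let $D_i$ be resolutions of the components of $\ov{\cS}_g\setminus\pi^{-1}(O)$, and let $\bar z$ be any extension of $z-c\,c_2(T_\pi)$. By mixed Hodge theory, the class of $\bar z$ comes from Hodge classes in $\bigoplus H^2(D_i,\QQ)$. By the Lefschetz $(1,1)$-theorem, we can subtract divisors on the $D_i$ to make $\bar z$ homologically trivial.

The vanishing of $\mathrm{Gr}^W_3$ means that the Gysin map $\bigoplus H^1(D_i,\QQ)\to H^3(\ov{\cS}_g,\QQ)$ is surjective. So $\bigoplus\Pic^0(D_i)$ surjects onto the intermediate Jacobian $J^3(\ov{\cS}_g)$, and a second correction gives (1). These corrections restrict to zero on the fibers over $O$. By specialization they restrict to zero on all fibers, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c$ and $\bar z$ as in Lemma \ref{extension}. Let $\Xi\subset S\times\ov{\cS}_g$ be the graph of the inclusion, and choose a point $s_0\in S$. By Theorem \ref{constant}, the cycle $\Xi-S\times\{s_0\}$ restricts to zero on $\{s\}\times\ov{\cS}_g$ for every $s\in S$. By the argument of Bloch--Srinivas \cite{BS}, there exist a smooth projective curve $C$, possibly disconnected, a morphism $\nu:C\to S$, and a class $\Xi'\in\CH_2(C\times\ov{\cS}_g)$ such that
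$$\Xi=S\times\{s_0\}+(\nu\times\mathrm{id})_*\Xi'.$$
Applying this correspondence to $\bar z$ gives $\bar z|_S=\nu_*(\Xi'^*\bar z)$. The divisor $\Xi'^*\bar z$ on $C$ has trivial cohomology class and trivial Abel--Jacobi invariant, so it is zero. Therefore
$$z|_S=c\,c_2(S)=24c\,o_S$$
with rational coefficients. The number $24c$ is the degree of $z|_S$, so it is an integer. The integral Chow group of zero-cycles on $S$ is torsion-free \cite{Roj}, so the equality holds integrally.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y. Andr\'e and B. Kahn, \emph{Nilpotence, radicaux et structures mono\"\i dales}, Rend. Sem. Mat. Univ. Padova 108 (2002).

\bibitem{Art} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974).

\bibitem{Bea} A. Beauville, \emph{A remark on the generalized Franchetta conjecture for K3 surfaces}, arXiv:2012.03332.

\bibitem{BV} A. Beauville and C. Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004).

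\bibitem{BL} N. Bergeron and Z. Li, \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}, Duke Math. J. 168 (2019).

\bibitem{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem{BDP} M. Bertolini, H. Darmon and K. Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).

\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{Bor} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).

\bibitem{BuS} M. Burger and P. Sarnak, \emph{Ramanujan duals II}, Invent. Math. 106 (1991).

\bibitem{BR} D. Burns and M. Rapoport, \emph{On the Torelli problem for k\"ahlerian K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).

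\bibitem{Flo} S. Floccari, \emph{K3 surfaces associated with varieties of generalized Kummer type}, arXiv:2501.02315.

\bibitem{FL} L. Fu and R. Laterveer, \emph{Special cubic four-folds, K3 surfaces, and the Franchetta property}, Int. Math. Res. Not. (2023).

\bibitem{GHS} V. Gritsenko, K. Hulek and G. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).

\bibitem{How} R. Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in Harmonic analysis and group representations, Liguori, 1982.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976); \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

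\bibitem{JW} D. Jiang and C. Wu, \emph{On $(\chi,b)$-factors of cuspidal automorphic representations of unitary groups I}, arXiv:1409.0767.

\bibitem{KMP} B. Kahn, J. Murre and C. Pedrini, \emph{On the transcendental part of the motive of a surface}, in Algebraic cycles and motives, vol. 2, Cambridge Univ. Press, 2007.

\bibitem{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978).

\bibitem{Kim} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem{Kud86} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).

\bibitem{Kud97} S. Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. 146 (1997).

\bibitem{Kul} V. Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR Izv. 11 (1977).

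\bibitem{Liu} Y. Liu, \emph{Arithmetic theta lifting and $L$-derivatives for unitary groups, I}, Algebra Number Theory 5 (2011).

\bibitem{Lu25} Y. Lu, \emph{On O'Grady's generalized Franchetta conjecture for genus 11 K3 surfaces}, arXiv:2511.16875.

\bibitem{Lu26} Y. Lu, \emph{Rationally connectedness and O'Grady's generalized Franchetta conjecture for K3 surfaces}, arXiv:2609.36909.

\bibitem{Mel} A. Mellit, \emph{Higher Green's functions for modular forms}, thesis, Bonn, 2008.

\bibitem{Men} J. Meng, \emph{Projective models of genus 21 K3 surfaces}, arXiv:2611.20018.

\bibitem{Min} A. M\'\i nguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

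\bibitem{Mul} M. K.-H. M\"uller, \emph{The basis problem for modular forms for the Weil representation}, arXiv:2407.01205.

\bibitem{OG} K. O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. 100 (2013).

\bibitem{OAI} OpenAI, \emph{The rational Hodge conjecture for products of K3 surfaces}, preprint, 2026, github.com/openai/math.

\bibitem{PSY} N. Pavic, J. Shen and Q. Yin, \emph{On O'Grady's generalized Franchetta conjecture}, Int. Math. Res. Not. (2017).

\bibitem{Ped} C. Pedrini, \emph{On the finite dimensionality of a K3 surface}, Manuscripta Math. 138 (2012).

\bibitem{PP} U. Persson and H. Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. 113 (1981).

\bibitem{QZ} C. Qiu and W. Zhang, \emph{Vanishing results in Chow groups for the modified diagonal cycles}, Tunis. J. Math. 6 (2024).

\bibitem{Qui} \emph{Quiver representations on K3 surfaces}, arXiv:2612.20680.

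\bibitem{RM} J. J. Ram\'on Mar\'\i, \emph{On the Hodge conjecture for products of certain surfaces}, Collect. Math. 59 (2008).

\bibitem{Rau} M. Raum, \emph{The geometric unitary Kudla conjecture}, arXiv:2603.04282.

\bibitem{Roj} A. Rojtman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).

\bibitem{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015).

\bibitem{Wu} C. Wu, \emph{Poles of Eisenstein series and theta lifts for unitary groups}, arXiv:2104.11954.

\bibitem{Xia} J. Xia, \emph{Some cases of Kudla's modularity conjecture for unitary Shimura varieties}, arXiv:2101.06304.

\bibitem{Zha} W. Zhang, \emph{Modularity of generating functions of special cycles on Shimura varieties}, thesis, Columbia University, 2009.

\end{thebibliography}

\end{document}
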